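\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mv}{\mathcal{M}^{\vee}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
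\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\AlgCat}{\mathrm{Alg}_{\mathrm{cat}}}
\newcommand{\CatM}{\mathrm{Cat}_{\infty}^{\mathcal{M}}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Env}{\mathrm{Env}}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\colim}{colim}

\title[Completion over Generalized $\infty$-Operads]{Completion of $\infty$-Categories Enriched in Generalized $\infty$-Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gepner and Haugseng proved that the complete $\infty$-categories enriched in a monoidal $\infty$-category form the localization of all categorical algebras at the fully faithful and essentially surjective functors. We compute this localization over an arbitrary generalized non-symmetric $\infty$-operad, or virtual double $\infty$-category. It again consists of complete objects, provided these are allowed a presheaf of objects. We give a necessary and sufficient condition for a space of objects to be enough, that is, for the original theorem to hold unchanged. The condition holds for all $(\infty,2)$-categories and fails for a finite double category with two objects. We also compute the localization at the fully faithful and locally essentially surjective functors when the base satisfies descent for a Grothendieck topology.
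\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy theory of enriched $\infty$-categories is built in two steps. One first defines an algebraic structure, a space of objects with coherently composable morphism objects, and then inverts the fully faithful and essentially surjective functors. The second step is under control because of the main theorem of Gepner and Haugseng \cite[Theorems 2.4.11 and 5.6.6]{GH}, which extends Rezk's theorem on Segal spaces \cite{Rezk}. If $\V$ is a monoidal $\infty$-category, the complete objects are reflective in the $\infty$-category $\AlgCat(\V)$ of categorical algebras, and the reflection is the desired localization.

The first step makes sense for many more bases. Enrichment in bicategories and virtual double categories captures indexed and internal categories along with enriched ones \cite{BCSW,Leinster,Shulman}, and has better formal properties \cite{FL}. Gepner and Haugseng define $\AlgCat(\M)$ for every generalized non-symmetric $\infty$-operad $\M$, but set this generality aside because of technical obstacles \cite[Remark 2.4.8]{GH}. In this paper we carry out the second step for all such $\M$.

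The new feature is the $\infty$-category $\B=\M_{[0]}$ of objects and vertical morphisms. Each object of an $\M$-$\infty$-category $\cC$ lies over an object of $\B$, and two objects may become equivalent only after restriction along vertical morphisms. So $\cC$ has an underlying Segal space at each $b\in\B$, and its classifying spaces of equivalences form a \emph{presheaf} $\iota\cC$ on $\B$. We define completeness and essential surjectivity using all these Segal spaces, and call a functor fully faithful if it acts on morphism objects by Cartesian cells. Fully faithful and essentially surjective functors are called \emph{weak equivalences}. For monoidal $\M$ these are the usual notions.

We embed $\AlgCat(\M)$ by a nerve functor $N$ into an $\infty$-category of \emph{Segal presheaves}, where arbitrary presheaves of objects are allowed. Let $\CatM$ consist of the complete Segal presheaves that are generated by a small set of objects whose morphism objects exist in $\M$ (Definition~\ref{defn:CatM}).

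\begin{introthm}\label{A}
Let $\M$ be any generalized non-symmetric $\infty$-operad. The complete Segal presheaves are reflective among all Segal presheaves, and the reflection $L$ inverts precisely the weak equivalences. The functor
\[ LN\colon \AlgCat(\M)\to\CatM \]
exhibits $\CatM$ as the localization of $\AlgCat(\M)$ at the weak equivalences.
\end{introthm}

One would like to know that presheaves of objects can be avoided. Say that $\M$ has the \emph{completion property} if the theorem of Gepner and Haugseng holds for $\M$ as it stands: the complete objects of $\AlgCat(\M)$ are reflective, and the reflection is the localization at the weak equivalences. This turns out to be false in general, and we determine when it is true. Call a presheaf \emph{familial} if it is a colimit of representables indexed by a small space. Restrictions and local products are defined in Definitions~\ref{defn:restr} and~\ref{defn:prod}.

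\begin{introthm}\label{B}
The completion property holds for $\M$ if and only if every $\iota\cC$ is familial and its tautological elements have morphism objects in $\M$. Moreover:
\begin{enumerate}[(i)]
\item It holds whenever $\B$ is a space, and so for every $(\infty,2)$-category.
\item If $\M$ has restrictions, it holds if and only if every $\iota\cC$ is familial, and also if and only if the localization functor has a right adjoint.
\item If $\M$ has restrictions and local products, it holds if and only if every sieve in $\B$ with a small set of generators is familial and all transition maps of all the presheaves $\iota\cC$ are monomorphisms.
\item There is a finite double category with two objects for which the localization functor has no right adjoint.
\end{enumerate}
\end{introthm}

By (iv), no other definition of completeness in $\AlgCat(\M)$ could make the original statement true for all $\M$. When $\B$ is a site it is natural to ask for essential surjectivity only locally, and we compute this localization too.

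\begin{introthm}\label{C}
Suppose $\M$ satisfies descent for a topology $J$ on $\B$ generated by small covering families. The localization of $\AlgCat(\M)$ at the fully faithful and locally essentially surjective functors is the $\infty$-category of small $\M$-stacks, and it inverts no other functors.
\end{introthm}

Here an $\M$-stack is a complete Segal presheaf that has all morphism objects and whose presheaf of objects is a sheaf. If $\B$ is an $\infty$-topos, a representability hypothesis makes this localization reflective again (Corollary~\ref{cor:topos}).

The closest earlier results concern bases with $\B=*$. Enrichment in $\infty$-operads is developed in \cite{Hinich,Heine}. There completion reduces to \cite{GH} through the monoidal envelope, and we do not claim that case as new. Reutter and Zetto give another construction of the completion over monoidal bases \cite{RZ}, Chu and Haugseng prove the analogue for enriched $\infty$-operads \cite{CH}, and Lurie proves it for Segal objects in distributors, which include $\infty$-topoi \cite[\S 1.2]{Goodwillie}. We know of no earlier computation of the localization for a general base.

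Several ideas used below are borrowed. Our Segal presheaves adapt the model of \cite[\S 4.5]{GH}, attributed there to Hahn. Their $1$-categorical relatives are the span-valued presheaves and discrete double fibrations of \cite{Pare,Lambert,Arkor}. The formula for $L$ is Rezk's, and his completion theorem is the only one we use. Passing from a set to a presheaf of objects parallels \cite{BCSW,Shulman}; see also \cite{CP}. Theorem~\ref{C} is modelled on the stack completion of Bunge and Par\'e \cite{BP} and on the localization theorems of Pronk \cite{Pronk} and Roberts \cite{Roberts} for ordinary internal groupoids and categories.

\subsection{Overview}
In \S\ref{sec:seg} we define Segal presheaves and construct their completion. In \S\ref{sec:loc} we define the nerve and finish the proof of Theorem~\ref{A}. We prove Theorem~\ref{B} in \S\ref{sec:refl} and Theorem~\ref{C} in \S\ref{sec:stacks}.

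\subsection{Notation and Terminology}
We use the language of \cite{HTT,GH}, with these conventions:
\begin{itemize}
\item The base $\M$ may be large, but it is locally small. Categorical algebras have small spaces of objects, and $\cS$ is the $\infty$-category of small spaces.
\item $\cP(\mathcal{K})$ denotes presheaves of \emph{large} spaces on $\mathcal{K}$, and $y$ is the Yoneda embedding. We write $|Q|$ for the colimit of a presheaf $Q$, and identify a space with the constant presheaf.
\item A map of spaces is \emph{surjective} if it is so on $\pi_0$. A map of presheaves is surjective if it is so at each object.
\item $E^k$ is the nerve of the contractible groupoid on $\{0,\dots,k\}$, viewed as a discrete simplicial space.
\end{itemize}

\section{Segal Presheaves}\label{sec:seg}
In this section we attach to $\M$ an $\infty$-category $\Mv$ of strings and prove a completion theorem for presheaves on it. The main observation is that such a presheaf can be completed over one string at a time.

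\subsection{Strings and Restrictions}
Fix a generalized non-symmetric $\infty$-operad $\M\to\simp^{\op}$ \cite[Definition 2.4.1]{GH}, and put $\B:=\M_{[0]}$. We call an object $m\in\M_{[k]}$ a \emph{string}. It is a list of $k$ composable \emph{edges} in $\M_{[1]}$, with \emph{vertices} $m_0,\dots,m_k\in\B$. By the axioms, a morphism $m'\to m$ over an active map $\psi\colon[k]\to[k']$ consists of vertical morphisms $m'_{\psi(v)}\to m_v$ together with a compatible \emph{cell} into each edge of $m$, that is, an active morphism from the corresponding substring of $m'$.

The envelope $\Env(\M)\to\simp^{\op}$ is a double $\infty$-category \cite[Proposition A.1.2]{GH}. We write $\D_\bullet$ for the associated simplicial $\infty$-category, so that
\[ \D_0=\B,\qquad \D_n\simeq\D_1\times_{\B}\cdots\times_{\B}\D_1. \]
An object of $\D_n$ is a pair $d=(m,\alpha)$ with $m\in\M_{[k]}$ and $\alpha\colon[n]\to[k]$ active. A morphism $(m',\alpha')\to(m,\alpha)$ is a morphism $m'\to m$ over some $\psi$ with $\psi\alpha=\alpha'$. For $\phi\colon[n']\to[n]$, the object $\phi^*d$ is given by the substring from $\alpha\phi(0)$ to $\alpha\phi(n')$. We write $d_i=m_{\alpha(i)}$, and $d_{ij}\in\D_1$ for the pullback along $(i\leq j)\colon[1]\to[n]$. The pairs $(m,\id)$ identify $\M$ with a full subcategory of $\Env(\M)$, and this inclusion preserves and reflects inert morphisms.

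\begin{defn}
Let $q\colon\Mv\to\simp$ be the Cartesian fibration for $\D_\bullet$.
\end{defn}

For $d,h\in\D_1$ and $g_i\colon d_i\to h_i$ we write $\Map^{g_0,g_1}(d,h)$ for the fibre of $\Map_{\D_1}(d,h)$ over $(g_0,g_1)$. The next notion comes from \cite{CS}.

\begin{defn}\label{defn:restr}
We say $\M$ \emph{has restrictions} if for all $h\in\M_{[1]}$ and $f_i\colon b_i\to h_i$ there is a morphism $h(f_0,f_1)\to h$ in $\M_{[1]}$ over $(f_0,f_1)$ that is Cartesian for $\D_1\to\B\times\B$. This is automatic if $\B$ is a space.
\end{defn}

\subsection{Fully Faithful Maps and Complete Objects}
For $F\in\cP(\Mv)$ let $F_0\in\cP(\B)$ be its restriction to $\B$. Since $\B\times_{\Mv}\Mv_{/d}\simeq\coprod_i\B_{/d_i}$, the functor $F\mapsto F_0$ has a fully faithful right adjoint given by
\[ (\cosk Q)(d)=Q(d_0)\times\cdots\times Q(d_n). \]
If $F$ is a presheaf over $\cosk Q$ (for instance with $Q=F_0$) and $x\in(\cosk Q)(d)$, we write $F(d)_x$ for the fibre over $x$. Given $d'\to d$, we also write $F(d')_x$ for the fibre over the pullback of $x$. For a map $Q\to F_0$ we put $F|_Q:=F\times_{\cosk F_0}\cosk Q$.

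\begin{defn}
A presheaf $F$ on $\Mv$ is a \emph{Segal presheaf} if the maps
\[ F(d)_x\to\prod_{i=1}^nF(d_{i-1,i})_x \]
are equivalences for all $d\in\D_n$ and $x\in(\cosk F_0)(d)$. These span a full subcategory $\Seg(\M)$. A map $F\to G$ in $\cP(\Mv)$ is \emph{fully faithful} if $F\simeq G|_{F_0}$. It is a \emph{cover} if in addition $F_0\to G_0$ is surjective.
\end{defn}

Thus $F\to G$ is fully faithful when it induces equivalences on all the fibres $F(d)_x$. If so, then for every $Z$
\begin{equation}\label{eq:ff}
\Map(Z,F)\simeq\Map(Z,G)\times_{\Map(Z_0,G_0)}\Map(Z_0,F_0).
\end{equation}
Fully faithful maps and covers are stable under composition and pullback. If $vu$ and $v$ are fully faithful then so is $u$. If $vu$ is fully faithful and $u$ is a cover, then $v$ is fully faithful. If $F$ is a Segal presheaf then so is $F|_Q$.

\begin{defn}
For $d\in\D_n$, restricting $F$ along the functor $\simp_{/[n]}\to\Mv$, $\phi\mapsto\phi^*d$, gives a simplicial space $F^d$ over $\Delta^n$ with
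\[ (F^d)_l=\coprod_{\phi\colon[l]\to[n]}F(\phi^*d). \]
If $F$ is a Segal presheaf and $b\in\B$, then $F^b$ is a Segal space, the \emph{underlying Segal space at $b$}. We say $F$ is \emph{complete} if every $F^b$ is complete. A map of Segal presheaves $F\to G$ is a \emph{weak equivalence} if it is fully faithful and every $F^b\to G^b$ is essentially surjective.
\end{defn}

\begin{lemma}\label{lem:slices}
A presheaf $F$ is a (complete) Segal presheaf if and only if $F^d$ is a (complete) Segal space for all $d\in\Mv$. A map $F\to G$ of Segal presheaves is a weak equivalence if and only if every $F^d\to G^d$ is a Dwyer--Kan equivalence.
\end{lemma}
\begin{proof}
The Segal maps of $F^d$ lie over those of $\Delta^n$, which are bijections. Over $\phi$ we obtain the Segal condition for $F$ at $\phi^*d$. This proves the claim about Segal presheaves.

The space of objects of $F^d$ is $\coprod_iF(d_i)$. The mapping space from $x\in F(d_i)$ to $x'\in F(d_j)$ is $F(d_{ij})_{(x,x')}$ if $i\leq j$, and is empty otherwise. In particular all equivalences of $F^d$ lie in its fibres $F^{d_i}$ over the vertices of $\Delta^n$. The other claims follow, since full faithfulness of a map of Segal presheaves can be tested on $\D_1$.
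\end{proof}

\subsection{Completion}
We use the following results of Rezk. If $Y$ is a Segal space, then $\widehat Y:=|Y^{E^\bullet}|$ is a complete Segal space and $Y\to\widehat Y$ is a Dwyer--Kan equivalence \cite[\S 14]{Rezk}. Dwyer--Kan equivalences satisfy 2-out-of-3, and those between complete Segal spaces are equivalences \cite[\S 7]{Rezk}. The space of equivalences in $Y$ is $\Map(E^1,Y)$ \cite[Theorem 6.2]{Rezk}.

We also write $E^k$ for the presheaf $q^*E^k=\cosk\{0,\dots,k\}$ on $\Mv$, and $F^{E^k}$ for the exponential in $\cP(\Mv)$.

\begin{thm}\label{thm:completion}
For a Segal presheaf $F$, the presheaf $LF:=|F^{E^\bullet}|$ is a complete Segal presheaf and $\eta\colon F\to LF$ is a cover. The functor $L$ is left adjoint to the inclusion of the complete objects in $\Seg(\M)$, and it inverts precisely the weak equivalences.
\end{thm}
\begin{proof}
Fix $d\in\D_n$. The projection $r\colon\Mv_{/d}\to\simp_{/[n]}$ has a right adjoint $s$, which sends $\phi$ to the Cartesian morphism $\phi^*d\to d$. Hence $r^*$ is left adjoint to $s^*$ on presheaves. For a simplicial space $Y$ over $\Delta^n$, regard $r^*Y$ as a presheaf on $\Mv$ over $y(d)$. The adjunction gives
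\[ \Map_{/\Delta^n}(Y,F^d)\simeq\Map(r^*Y,F). \]
Since $r^*(Y\times E^k)\simeq r^*Y\times E^k$, we get
\[ \Map_{/\Delta^n}(Y,(F^{E^k})^d)\simeq\Map_{/\Delta^n}(Y\times E^k,F^d). \]
The category $[n]$ has no non-identity isomorphisms, so $(\Delta^n)^{E^k}=\Delta^n$. It follows that $(F^{E^k})^d\simeq(F^d)^{E^k}$, naturally in $[k]$. As $F\mapsto F^d$ preserves colimits, the map $F^d\to(LF)^d$ is Rezk's completion of $F^d$.

By Lemma~\ref{lem:slices}, $LF$ is a complete Segal presheaf and $\eta$ is a weak equivalence. It is surjective, being the map from the zeroth term of a simplicial object to its realization. The lemma also shows that weak equivalences satisfy 2-out-of-3, and that those between complete objects are equivalences. Hence $Lu$ is an equivalence exactly when $u$ is a weak equivalence, and both $\eta_{LF}$ and $L\eta_F$ are equivalences. The adjunction follows from \cite[Proposition 5.2.7.4]{HTT}.
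\end{proof}

\begin{defn}
The \emph{classifying presheaf of equivalences} of $F$ is $\iota F:=(LF)_0$.
\end{defn}

The map $F_0\to\iota F$ is surjective, and the space of paths in $\iota F(b)$ between $x,x'\in F(b)$ is the space of equivalences from $x$ to $x'$ in $F^b$. In particular a fully faithful map induces a monomorphism on $\iota$.

\section{Localizing Categorical Algebras}\label{sec:loc}
Here we identify the categorical algebras among the Segal presheaves. They are not closed under $L$, so Theorem~\ref{thm:completion} does not yet describe their localization. We compute its mapping spaces by a separate argument in \S\ref{subsec:loc}.

\subsection{The Nerve}
For $X\in\cS$ let $\simp^{\op}_X\to\simp^{\op}$ be the left fibration for $[n]\mapsto X^{n+1}$. Recall from \cite[\S 2.4]{GH} that $\AlgCat(\M)\to\cS$ is the Cartesian fibration with fibres $\Alg_{\simp^{\op}_X}(\M)$. A categorical algebra $\cC$ assigns to $x\in X$ an object $e_x\in\B$, and to $x\in X^{n+1}$ a string $\cC(x)$. The fibre over the point is the $\infty$-category $\Alg(\M)$ of associative algebras.

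\begin{defn}
A presheaf $Q$ on $\B$ is \emph{familial} if $Q\simeq\colim_{x\in X}y(e_x)$ for a small space $X$ and a functor $e\colon X\to\B$. Then $X\simeq|Q|$, and $y(e_x)$ is the fibre of $Q\to X$ at $x$. The resulting elements $1_x\in Q(e_x)$ are called \emph{tautological}.
\end{defn}

\begin{defn}
Let $F$ be a Segal presheaf and $x_i\in F(b_i)$ for $i=0,1$. A \emph{morphism object} for $(x_0,x_1)$ is an edge $h\in\M_{[1]}$ from $b_0$ to $b_1$ with an element of $F(h)_{(x_0,x_1)}$ that induces equivalences
\[ \Map^{g_0,g_1}(d,h)\xrightarrow{\sim}F(d)_{(g_0^*x_0,\,g_1^*x_1)} \]
for all $d\in\D_1$ and $g_i\colon d_i\to b_i$.
\end{defn}

Under a fully faithful map, a pair of elements and its image have the same morphism objects. If $h$ is a morphism object for $(x_0,x_1)$, then a restriction $h(f_0,f_1)$ is one for $(f_0^*x_0,f_1^*x_1)$.

\begin{propn}\label{propn:nerve}
There is a fully faithful functor $N\colon\AlgCat(\M)\to\Seg(\M)$ with
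\[ N\cC(d)\simeq\colim_{x\in X^{n+1}}\Map_{\D_n}(d,\cC(x)). \]
A Segal presheaf $F$ is in its essential image if and only if $F_0$ is familial and every pair of tautological elements has a morphism object.
\end{propn}
\begin{proof}
We adapt the proof of \cite[Theorem 4.5.3]{GH}. Define $\mathcal{E}\to\simp^{\op}$ by
\[ \Fun_{\simp^{\op}}(K,\mathcal{E})\simeq\cP(K^{\op}\times_{\simp}\Mv). \]
By \cite[Proposition 7.3]{GHN} this is the Cartesian fibration for $[n]\mapsto\cP(\D_n)$ and the restriction functors. It is also coCartesian, by left Kan extension. The Yoneda embedding is natural for this functoriality \cite[Corollary F]{HHLN}, so the representables span a copy of $\Env(\M)$ in $\mathcal{E}$.

For $K=\simp^{\op}_X$ the projection $K^{\op}\times_{\simp}\Mv\to\Mv$ is the right fibration for $\cosk X$. We therefore get fully faithful functors
\[ \Alg_{\simp^{\op}_X}(\M)\hookrightarrow\cP(\Mv)_{/\cosk X}, \]
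natural for pullback in $X$. For $F$ over $\cosk X$ and $x\in X^{n+1}$, let $F_x\in\cP(\D_n)$ be the fibre. The essential image consists of those $F$ such that
\begin{enumerate}[(1)]
\item each $F_x$ is represented by some $\cC(x)\in\M_{[n]}$, and
\item for inert $\phi$, the induced map $\phi^*\cC(x)\to\cC(\phi^*x)$ is an equivalence.
\end{enumerate}
Unstraightening embeds $\AlgCat(\M)$ fully faithfully in the $\infty$-category of triples $(F,X,F\to\cosk X)$, or equivalently $(F,X,|F_0|\to X)$. By (1) we have $F_0\simeq\colim_Xy(e_x)$, so $|F_0|\to X$ is an equivalence. Forgetting $X$ is thus fully faithful, and this defines $N$.

For $n\leq1$, conditions (1) and (2) say that $F_0$ is familial with $|F_0|\simeq X$, and that the tautological elements have morphism objects. Suppose this holds, and let $x\in X^{n+1}$. Since $\D_\bullet$ satisfies the Segal condition, the string of morphism objects of $x$ represents
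\[ d\mapsto F_{(x_0,x_1)}(d_{01})\times_{F_{x_1}(d_1)}\cdots\times_{F_{x_{n-1}}(d_{n-1})}F_{(x_{n-1},x_n)}(d_{n-1,n}). \]
So (1) and (2) hold for all $n$ exactly when $F$ is a Segal presheaf.
\end{proof}

Every element of $(N\cC)_0$ is a pullback of a tautological one. Hence, if $\M$ has restrictions, \emph{all} pairs of elements of $N\cC$ and of $LN\cC$ have morphism objects.

We transport the terms \emph{complete}, \emph{fully faithful} and \emph{weak equivalence} along $N$, and write $\iota\cC:=\iota N\cC$. A functor $u\colon\cC\to\cC'$ is thus fully faithful when the cells $\cC(x,x')\to\cC'(ux,ux')$ are Cartesian for $\D_1\to\B\times\B$. The underlying Segal spaces are
\begin{equation}\label{eq:underlying}
(N\cC)^b_n\simeq\colim_{x\in X^{n+1}}\Map_{\M}(b,\cC(x)).
\end{equation}
For a monoidal $\infty$-category this is the underlying Segal space of \cite[\S 5.1]{GH}, in which equivalences are detected. So in that case our terms agree with theirs.

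\begin{defn}
A functor $u\colon\cC\to\cC'$ is \emph{strictly fully faithful} if the cells $\cC(x,x')\to\cC'(ux,ux')$ are equivalences, that is, if $u$ is Cartesian over $\cS$. It is a \emph{strict cover} if it is also surjective on spaces of objects.
\end{defn}

The nerve of a strictly fully faithful functor is a pullback of $\cosk X\to\cosk X'$. In particular the nerve of a strict cover is a cover, and so a weak equivalence.

\subsection{The Localization Theorem}\label{subsec:loc}

\begin{defn}\label{defn:CatM}
A \emph{generating set} for a Segal presheaf $F$ is a small set of elements $x_i\in F(b_i)$ such that $\coprod_iy(b_i)\to F_0$ is surjective and every pair $(x_i,x_j)$ has a morphism object. Let $\CatM\subseteq\Seg(\M)$ be the full subcategory of complete objects that admit a generating set.
\end{defn}

\begin{thm}\label{thm:loc}
Let $W$ be any class of weak equivalences in $\AlgCat(\M)$ that contains the strict covers. Then $LN$ induces an equivalence
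\[ \AlgCat(\M)[W^{-1}]\xrightarrow{\sim}\CatM. \]
\end{thm}

In particular the localization is the same whether or not one reads ``fully faithful'' strictly.

For the proof put $\A:=\AlgCat(\M)$, and for now let $W$ be \emph{any} class of morphisms of $\A$ that contains the strict covers. Let $\ell$ be the reflection of $\cP(\A)$ onto the presheaves that invert $W$, and call the maps it inverts \emph{$W$-equivalences}. These are closed under colimits and retracts, and satisfy 2-out-of-3. As colimits in $\cP(\A)$ are universal, a map is a $W$-equivalence as soon as all its pullbacks to representables are. For $F\in\cP(\Mv)$ put
\[ H(F):=\Map(N(-),F)\in\cP(\A). \]
The functor $H$ preserves limits, and $H(N\cC)\simeq y(\cC)$.

\begin{lemma}\label{lem:cover}
If $p\colon F\to G$ is a cover, then $H(p)$ is a $W$-equivalence.
\end{lemma}
\begin{proof}
\emph{Step 1: $p$ is a pullback of $\cosk Y'\to\cosk Y$ for a surjection $Y'\to Y$ of small spaces.} Let $\cC$ have space of objects $X$. A map $N\cC\to G$ induces a map $X\to Y$, and the pullback of $p$ to $N\cC$ is the nerve of the strict cover of $\cC$ over $X\times_YY'\to X$. So all pullbacks of $H(p)$ to representables are $W$-equivalences.

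\emph{Step 2: $p$ has a section $s$.} Since $(F\times E^1)_0=F_0\amalg F_0$, equation \eqref{eq:ff} gives
\[ \Map_{/G}(F\times E^1,F)\simeq\Map_{/G}(F,F)\times\Map_{/G}(F,F). \]
So there is a map $F\times E^1\to F$ that restricts to $\id$ and $sp$ at the two ends. By Step 1, $\ell H$ inverts the projection $F\times E^1\to F$, and therefore takes the two end inclusions to homotopic maps. Thus $\ell H(sp)\simeq\id$, and $\ell H(s)$ is inverse to $\ell H(p)$.

\emph{Step 3: the general case.} By pulling back to representables we may assume $G=N\cC$. Choose a surjection $X'\to X$ from a small set to the space of objects of $\cC$, and let $\cC'\to\cC$ be the strict cover over it. As $(N\cC')_0$ is a coproduct of representables, its map to $G_0$ lifts to $F_0$. By \eqref{eq:ff}, the projection from $F':=F\times_GN\cC'$ to $N\cC'$ then has a section. Now $\ell H$ inverts $F'\to N\cC'$ by Step 2, and it inverts $F'\to F$ and $N\cC'\to G$ by Step 1. Hence it inverts $p$.
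\end{proof}

\begin{lemma}\label{lem:formal}
Let $\Lambda\colon\A\to\cP(\Mv)$ be a functor that inverts $W$, with a natural transformation $N\to\Lambda$. Suppose that for all $\cC$ and $\cC'$:
\begin{enumerate}[(i)]
\item $\Map(\Lambda\cC',\Lambda\cC)\to\Map(N\cC',\Lambda\cC)$ is an equivalence, and
\item $H(N\cC)\to H(\Lambda\cC)$ is a $W$-equivalence.
\end{enumerate}
Then the induced functor $\A[W^{-1}]\to\cP(\Mv)$ is fully faithful.
\end{lemma}
\begin{proof}
Let $\gamma\colon\A\to\A[W^{-1}]$ be the localization. Then $\gamma^*$ identifies $\cP(\A[W^{-1}])$ with the presheaves that invert $W$. By the Yoneda lemma, $y(\cC)\to\gamma^*y(\gamma\cC)$ is therefore a $W$-equivalence. By (i), the map in (ii) factors as
\[ y(\cC)\to\Map(\gamma(-),\gamma\cC)\to\Map(\Lambda(-),\Lambda\cC). \]
So the second map is a $W$-equivalence between presheaves that invert $W$. It is thus an equivalence.
\end{proof}

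\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By Theorem~\ref{thm:completion} and Lemma~\ref{lem:cover}, the functor $\Lambda=LN$ satisfies the hypotheses of Lemma~\ref{lem:formal}. It remains to find the essential image. Choosing one tautological element for each component of $X$ gives a generating set for $N\cC$, and its image is a generating set for $LN\cC$. Conversely, let $F$ be complete with a generating set $x_i\in F(b_i)$. By Proposition~\ref{propn:nerve}, $F|_{\coprod y(b_i)}$ is a nerve $N\cC$. The map $N\cC\to F$ is a cover, so $LN\cC\simeq F$.
\end{proof}

This completes the proof of Theorem~\ref{A}. The mapping spaces in the localization are the expected spaces of functors and natural equivalences. To state this, let $\cC\otimes E^k\to\cC$ be the strict cover over $X\times\{0,\dots,k\}\to X$.

\begin{cor}
If $\cC$ has a set of objects, then for every $\cC'$
\[ \Map_{\CatM}(LN\cC,LN\cC')\simeq|\Map_{\AlgCat(\M)}(\cC\otimes E^\bullet,\cC')|. \]
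\end{cor}
\begin{proof}
The map $\Map(N\cC,N\cC')\to\Map(N\cC,LN\cC')$ is surjective by \eqref{eq:ff}, since $(N\cC)_0$ is a coproduct of representables. We have $N(\cC\otimes E^k)\simeq N\cC\times E^k$, and $\Map(-,LN\cC')$ inverts the cover $N\cC\times E^k\to N\cC$. So \eqref{eq:ff} identifies the \v{C}ech nerve of this surjection with $\Map(\cC\otimes E^\bullet,\cC')$.
\end{proof}

\section{When the Localization Is Reflective}\label{sec:refl}
In this section we prove Theorem~\ref{B}. We first give a criterion valid for every base, and then make it more explicit for bases with enough limits.

\subsection{The General Criterion}

\begin{thm}\label{thm:crit}
For any $\M$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\M$ has the completion property.
\item For every $\cC$, the presheaf $\iota\cC$ is familial and all pairs of its tautological elements have morphism objects in $LN\cC$.
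\end{enumerate}
If $\M$ has restrictions, they are also equivalent to each of the following:
\begin{enumerate}[(i),start=3]
\item Every $\iota\cC$ is familial.
\item The functor $LN\colon\AlgCat(\M)\to\CatM$ has a right adjoint.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{propn:nerve}, (ii) says that $L$ preserves nerves. If so, $L$ restricts to a reflection of $\AlgCat(\M)$ onto the complete objects, and this inverts precisely the weak equivalences. That gives (i), by \cite[Proposition 5.2.7.12]{HTT}. Conversely, suppose $L'$ is a reflection as in (i). Then $LN$ factors through $L'$, so it inverts the unit $\cC\to L'\cC$. Thus $LN\cC\simeq NL'\cC$ is a nerve.

Now suppose $\M$ has restrictions. Then $LN\cC$ has all morphism objects, so (ii) and (iii) are equivalent. Also (i) implies (iv), by Theorem~\ref{thm:loc}.

Assume (iv), and let $\cC'$ be the value of the right adjoint at $F=LN\cC$. A right adjoint of a localization functor is fully faithful, so the counit $LN\cC'\to F$ is an equivalence. Hence $p\colon N\cC'\to F$ is a cover, and by adjunction $H(p)$ is an equivalence. Let $x\in F(b)$. The presheaf $F|_{y(b)}$ determined by $x$ is a nerve, so the space of lifts of $F|_{y(b)}\to F$ through $p$ is contractible. By \eqref{eq:ff} this space is the fibre of $N\cC'(b)\to F(b)$ at $x$. So $p$ is an equivalence on objects as well as fully faithful, and $F$ is a nerve. This proves (ii).
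\end{proof}

For monoidal bases the completion map is strictly fully faithful \cite[Theorem 5.6.2]{GH}. This stronger statement has a very simple range of validity.

\begin{cor}\label{cor:strict}
Suppose $\M$ has restrictions. The following are equivalent:
\begin{enumerate}[(i)]
\item Every categorical algebra admits a strictly fully faithful weak equivalence to a complete one.
\item Every vertical morphism whose target carries an associative algebra is invertible.
\end{enumerate}
They imply the completion property, and they hold whenever $\B$ is a space. If $\M$ is a double $\infty$-category with restrictions, they hold if and only if $\B$ is a space.
\end{cor}
\begin{proof}
Assume (ii). Each $e_x$ carries the endomorphism algebra of $x$, so every morphism into $e_x$ is invertible. Hence the $\infty$-category of elements of $\iota\cC$ is a space. It is small: $X$ surjects onto it, $\B$ is locally small, and the Segal spaces \eqref{eq:underlying} are small. So $\iota\cC$ is familial, and the completion property holds by Theorem~\ref{thm:crit}. The completion map acts by Cartesian cells over invertible vertical morphisms, and such cells are equivalences.

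Assume (i). Let $A$ be an algebra on $b$, and let $f\colon a\to b$ be a vertical morphism. Define $\cC$, with objects $0$ and $1$, by $N\cC=NA|_{y(a)\amalg y(b)}$. The elements $1_0$ and $f^*1_1$ have the same image in $NA$, so they are equivalent in $(N\cC)^a$. Let $\cC\to\cC'$ be as in (i). Since $\cC'$ is complete, the two images lie in the same component of
\[ N\cC'(a)\simeq\colim_{x\in X'}\Map_{\B}(a,e_x). \]
The first is given by an equivalence, and the second by $f$ followed by an equivalence. Invertibility is constant on components, so $f$ is invertible.

For the last claim, every object of a double $\infty$-category carries its unit algebra.
\end{proof}

\subsection{Bases with Local Products}

\begin{defn}\label{defn:prod}
We say $\M$ has \emph{local products} if, for all $a,b\in\B$, every small (possibly empty) family of edges $h_j$ from $a$ to $b$ admits an edge $h$ from $a$ to $b$ and cells $h\to h_j$ over the identities such that
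\[ \Map^{g_0,g_1}(d,h)\simeq\prod_j\Map^{g_0,g_1}(d,h_j) \]
for all $d\in\D_1$ and all $g_0,g_1$.
\end{defn}

Spans in a complete $\infty$-category and relations between sets are examples. We regard a sieve in $\B$ as a subpresheaf of the terminal presheaf.

\begin{thm}\label{thm:prod}
Suppose $\M$ has restrictions and local products. Then it has the completion property if and only if both of the following hold:
\begin{enumerate}[(a)]
\item Every sieve in $\B$ generated by a small set of objects is familial.
\item For every $\cC$ and every $f\colon a\to b$ in $\B$, the map $f^*\colon\iota\cC(b)\to\iota\cC(a)$ is a monomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Assume the completion property. Let $F$ be a complete Segal presheaf with all morphism objects, and let $Q\subseteq F_0$ be the image of a small coproduct $Z$ of representables. Then $F|_Z$ is a nerve, and it covers the complete object $F|_Q$. So $Q$ is familial. The class of such $F$ is closed under small products, because $\M$ has local products. Taking the empty product gives (a).

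For (b), let $\Phi$ be a non-empty fibre of $\iota\cC(b)\to\iota\cC(a)$. Choose a small infinite cardinal $\lambda$ that bounds the sizes of all homotopy sets of $\Map(b,b)$ and $\Map(a,b)$. Let $Q\subseteq(\iota\cC)^\lambda$ be generated by the small space $\iota\cC(b)^\lambda$. By the previous paragraph, $Q\simeq\colim_Xy(e_x)$.

Each $1_x$ is the pullback of an element of $Q(b)$ along some $k\colon e_x\to b$. That element is given by a map $k'\colon b\to e_{x'}$, and $k'k$ must be invertible. So $e_x$ is a retract of $b$. The space $\Phi^\lambda$ is a fibre of $Q(b)\to Q(a)$, and therefore a fibre of $\Map(b,e_x)\to\Map(a,e_x)$ for some $x$. Its homotopy sets thus have size at most $\lambda<2^\lambda$. This forces $\Phi$ to be contractible.

Conversely, assume (a) and (b). The presheaf $\iota\cC$ is a small coproduct of connected presheaves, each with a small set of generators. It suffices to show that such a summand $Q$ is familial. Let $R$ be the sieve of objects where $Q$ is non-empty. By (a), $R\simeq\colim_Xy(e_x)$. Put $t=e_x$ for some $x$, and choose $\xi\in Q(t)$. If $f\colon a\to b$ and $b$ lies in $R$, then $R(b)\to R(a)$ is an equivalence over $X$. Taking fibres, we see that
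\[ f^*\colon\Map(b,t)\to\Map(a,t) \]
is an equivalence.

Let $Q'\subseteq Q$ be generated by $\xi$. Suppose $z\in Q(b)$ and $f^*z\in Q'(a)$. Then $f^*z\simeq f^*k^*\xi$ for some $k\colon b\to t$, and (b) gives $z\simeq k^*\xi$. So $Q'$ is a summand of $Q$, and hence $Q'=Q$. It follows that $Q(b)\to Q(a)$ is surjective for all $f\colon a\to b$ in $R$, and so an equivalence by (b). Thus $Q$ is a local system on $R$, and is pulled back from $|R|\simeq X$. That is, $Q\simeq R\times_XY$ for a map $Y\to X$ with small fibres. This exhibits $Q$ as a colimit of representables over $Y$.
\end{proof}

\begin{ex}\label{ex:rel}
Let $b$ be a one-element set and $a$ a finite set with $|a|\neq1$. Let $\M$ be the double category with objects $a$ and $b$, with one non-identity vertical morphism $f\colon a\to b$, and with relations as edges. There is a unique cell whenever its vertical sides carry the source relation into the target relation, and no cell otherwise. This finite double category has restrictions and local products. The sieves in $\B$ are $\emptyset$, $y(a)$ and $y(b)$, so (a) holds. The underlying Segal spaces have empty or contractible mapping spaces, so every $\iota\cC$ takes values in sets.
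\begin{enumerate}[(i)]
\item Suppose $a=\emptyset$. Let $\cC$ have two objects over $b$, with empty relations between them. They become equivalent at $a$, so $\iota\cC(b)\to\iota\cC(a)$ is a map from two points to one. By Theorems~\ref{thm:prod} and~\ref{thm:crit}, the localization functor has no right adjoint. The same $\cC$ gives this conclusion for spans of spaces.
\item Suppose $|a|\geq2$, and let $x,x'$ lie over $b$. A morphism $f^*1_x\to f^*1_{x'}$ exists exactly when $\cC(x,x')$ is non-empty, that is, when a morphism $1_x\to1_{x'}$ exists. So (b) holds, and $\M$ has the completion property even though $\B$ is not a space.
\end{enumerate}
\end{ex}

Theorem~\ref{B} now follows from Theorems~\ref{thm:crit} and~\ref{thm:prod}, Corollary~\ref{cor:strict} and Example~\ref{ex:rel}.

\section{Enriched Stacks}\label{sec:stacks}
In this section $\M$ has restrictions, and $J$ is a Grothendieck topology on $\B$ such that every covering sieve contains a covering sieve generated by a small family. The main step towards Theorem~\ref{C} is to show that an enriched structure extends uniquely to objects that are only locally defined.

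\subsection{Descent}
Let $m$ be a string, $v$ one of its vertices, $b=m_v$ and $f\colon b'\to b$. Write $m^f\to m$ for the string obtained by replacing this vertex with $b'$ and restricting the adjacent edges along $f$. The description of morphisms of strings gives the following universal property:
\begin{itemize}
\item[$(*)$] For an active morphism $m'\to m$ over $\psi$, the space of lifts to $m^f$ is the space of lifts of $m'_{\psi(v)}\to b$ through $f$.
\end{itemize}
In particular $m^f$ is functorial in $f\in\B_{/b}$. By a vertex of $d=(m,\alpha)$ we mean any vertex of $m$, and we put $d^f:=(m^f,\alpha)$.

\begin{defn}
We say $\M$ \emph{satisfies descent} for $J$ if it has restrictions and:
\begin{enumerate}[(D1)]
\item For each $c\in\B$, the $\infty$-categories of edges from $b$ to $c$ form a sheaf in $b$ under restriction, and so do those of edges from $c$ to $b$.
\item Let $d\in\D_1$ have a vertex $v$ lying over $b$, and let $h\in\M_{[1]}$ and $g_i\colon d_i\to h_i$. Then $f\mapsto\Map^{g_0,g_1}(d^f,h)$ is a sheaf on $\B_{/b}$. Here $g_i$ also denotes the composite $(d^f)_i\to d_i\to h_i$.
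\end{enumerate}
\end{defn}

We assume from now on that $\M$ satisfies descent. To express the corresponding condition on presheaves, we define some sieves in $\Mv$.

Let $v$ be a vertex of $d=(m,\alpha)$ lying over $b$. A morphism $u\colon d'\to d$ over $\phi\colon[n']\to[n]$ \emph{meets} $v$ if $\alpha\phi(0)\leq v\leq\alpha\phi(n')$, and otherwise \emph{misses} $v$. If it meets $v$, then $d'\to\phi^*d$ determines a vertex $v'$ of $d'$ and a vertical morphism $u_v$ from that vertex to $b$. For a sieve $S$ on $b$, let
\[ R(v,S)\subseteq y(d) \]
consist of the $u$ that miss $v$ or have $u_v\in S$. We call this inclusion \emph{basic} if $S$ is a covering sieve.

Let $d_{<v}$ and $d_{>v}$ be the faces of $d$ spanned by the $i$ with $\alpha(i)<v$ and $\alpha(i)>v$, respectively. An empty face is understood to represent the empty presheaf. Then $R(v,\emptyset)=y(d_{<v})\amalg y(d_{>v})$.

\begin{defn}
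A presheaf $F$ over $\cosk Q$ is \emph{local} if $F\to\cosk Q$ is right orthogonal to all basic inclusions.
\end{defn}

\begin{lemma}\label{lem:local}
Let $F$ be a presheaf over $\cosk Q$.
\begin{enumerate}[(i)]
\item $F$ is local if and only if, for all $d$, $v$ and $x\in(\cosk Q)(d)$, each fibre of
\[ F(d^f)_x\to F(d_{<v})_x\times F(d_{>v})_x \]
is a sheaf in the variable $f\in\B_{/b}$.
\item If $F$ is local, then $F\to\cosk Q$ is right orthogonal to every pullback of a basic inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The fibre of $y(d^f)\to y(d)$ over $u$ is contractible if $u$ misses $v$. If $u$ meets $v$, it is $\Map_{\B_{/b}}(u_v,f)$ by $(*)$. So $f\mapsto y(d^f)$ extends to a diagram on $S^{\triangleleft}$ over $y(d)$ that sends the cone point to $R(v,\emptyset)$.

We compute its colimit fibrewise. Over a morphism that misses $v$ we get the classifying space of $S^{\triangleleft}$, which is contractible. Over any other $u$ we get $\colim_{f\in S}\Map(u_v,f)$, which is contractible if $u_v\in S$ and empty otherwise. So the colimit is $R(v,S)$. Mapping into $F$, we see that orthogonality to $R(v,S)\to y(d)$ is the stated sheaf condition for the sieve $S$ on the terminal object of $\B_{/b}$. Replacing $d$ by $d^f$ accounts for the other objects.

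(ii) The maps left orthogonal to $F\to\cosk Q$ are closed under colimits and pushouts, and if $i$ and $ji$ are among them then so is $j$. It therefore suffices to pull back along a morphism $u\colon d'\to d$. If $u$ misses $v$, the pullback is all of $y(d')$.

Otherwise put $S'=u_v^*S$, and let $d'_-$ and $d'_+$ be the faces of $d'$ spanned by the $i$ with $\alpha\phi(i)<v$ and $\alpha\phi(i)>v$. A composite $uw$ misses $v$ exactly when $w$ factors through $d'_-$ or $d'_+$. If $uw$ meets $v$, then $w$ meets $v'$ and $(uw)_v=u_vw_{v'}$. Hence the pullback is
\[ R'=R(v',S')\cup y(d'_-)\cup y(d'_+). \]
The two faces are disjoint, and the intersection of $R(v',S')$ with either face is the whole face or is basic in it. So $R(v',S')\to R'$ is a composite of pushouts of basic inclusions. Since $R(v',S')\to y(d')$ is basic, the map $R'\to y(d')$ is left orthogonal to $F\to\cosk Q$.
\end{proof}

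\subsection{Extension along Covering Subpresheaves}
Let $\cH\subseteq\Seg(\M)$ be the full subcategory of objects in which all pairs of elements have morphism objects. Let $\cH_Q\subseteq\cP(\Mv)_{/\cosk Q}$ be its fibre over $Q\in\cP(\B)$. A subpresheaf $Q\subseteq Q'$ is \emph{covering} if, for every $x\in Q'(b)$, the sieve $x^*Q$ on $b$ is covering.

\begin{propn}\label{propn:extend}
If $Q\subseteq Q'$ is covering, then restriction $\cH_{Q'}\to\cH_Q$ is an equivalence.
\end{propn}
\begin{proof}
\emph{Step 1: every $F\in\cH$ is local over $\cosk F_0$.} By the Segal condition, a fibre as in Lemma~\ref{lem:local}(i) is
\begin{equation}\label{eq:blocks}
\prod_{i\,:\,\alpha(i-1)\leq v\leq\alpha(i)}F\big((d_{i-1,i})^f\big)_x.
\end{equation}
The $i$th factor is a space of cells into the morphism object of $(x_{i-1},x_i)$. It is a sheaf in $f$ by (D2).

\emph{Step 2: restriction is an equivalence on local presheaves.} Let $j\colon\cosk Q\to\cosk Q'$ be the inclusion. The pullback functor $j^*$ preserves local presheaves. So does its right adjoint $j_*$, by adjunction and Lemma~\ref{lem:local}(ii). Since $j$ is a monomorphism, the counit $j^*j_*\to\id$ is an equivalence. It remains to show that $j^*$ is conservative on local presheaves.

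For $x\in(\cosk Q')(d)$, call $i\in[n]$ \emph{bad} if $x_i$ is not in $Q$. Let $F\to G$ be a map of local presheaves that is inverted by $j^*$. We show that $F(d)_x\to G(d)_x$ is an equivalence by induction on the number of bad indices. If there are none, this is the hypothesis. If $i$ is bad, take $v=\alpha(i)$ and $S=x_i^*Q$. The pullbacks of $x$ to $d_{<v}$, to $d_{>v}$, and to $d^f$ for $f\in S$ all have fewer bad indices. The claim follows from Lemma~\ref{lem:local}(i).

It remains to show that a local $F$ over $\cosk Q'$ with $j^*F\in\cH_Q$ lies in $\cH_{Q'}$.

\emph{Step 3: the Segal condition.} For $x\in Q'(b)$, locality expresses $F(b)_x$ as a limit of contractible spaces over $x^*Q$. So $F_0\simeq Q'$. If $d\in\D_1$, then $d_{<v}$ and $d_{>v}$ are empty or lie in $\B$. Hence
\begin{equation}\label{eq:sheaf}
f\mapsto F(d^f)_x\ \text{ is a sheaf for every } d\in\D_1 \text{ and every vertex of } d.
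\end{equation}
We now prove the Segal condition at $(d,x)$ by the same induction, with $v$ and $S$ as in Step 2. The Segal maps of $d_{<v}$ and $d_{>v}$ are equivalences, so we may pass to fibres over $F(d_{<v})_x\times F(d_{>v})_x$. There the Segal maps of the $d^f$ give a map from the sheaf of Lemma~\ref{lem:local}(i) to \eqref{eq:blocks}, which is a sheaf by \eqref{eq:sheaf}. By induction this map is an equivalence for $f\in S$. It is therefore an equivalence for $f=\id$.

\emph{Step 4: morphism objects.} Let $x_i\in Q'(b_i)$ for $i=0,1$. Suppose $(f^*x_0,x_1)$ has a morphism object $h_f$ for every $f$ in a covering sieve $S$. By their universal property the $h_f$, with their universal elements, are functorial in $f\in S$. The transition cells are Cartesian, since restrictions of morphism objects are morphism objects. By (D1) there is an edge $h$ with compatible equivalences $h(f,\id)\simeq h_f$. By \eqref{eq:sheaf} the universal elements glue to some $\xi\in F(h)_{(x_0,x_1)}$.

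Given $d\in\D_1$ and $g_i\colon d_i\to b_i$, restrict $d$ at its first vertex. Then $\xi$ induces a map
\[ \Map^{g_0,g_1}(d^f,h)\to F(d^f)_{(g_0^*x_0,\,g_1^*x_1)} \]
of sheaves on $\B_{/d_0}$. It is an equivalence when $g_0f\in S$, by the universal properties of $h(g_0f,\id)\simeq h_{g_0f}$. So it is an equivalence for $f=\id$, and $h$ is a morphism object for $(x_0,x_1)$.

Thus the existence of morphism objects is local in the first variable, and by symmetry also in the second. They exist for pairs in $Q$, and hence for all pairs.
\end{proof}

\subsection{Stack Completion}
A map of presheaves on $\B$ is \emph{locally surjective} if its image is a covering subpresheaf.

\begin{defn}
A map $F\to G$ of Segal presheaves is a \emph{$J$-equivalence} if it is fully faithful and \emph{locally essentially surjective}, meaning that $\iota F\to\iota G$ is locally surjective. An \emph{$\M$-stack} is a complete $F\in\cH$ such that $F_0$ is a sheaf. It is \emph{small} if $F_0$ receives a locally surjective map from a small coproduct of representables.
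\end{defn}

\begin{propn}\label{propn:stack}
The inclusion of the $\M$-stacks in $\cH$ has a left adjoint $L_J$. The unit $F\to L_JF$ is fully faithful and locally surjective on objects, and $L_J$ inverts precisely the $J$-equivalences.
\end{propn}
\begin{proof}
Since $F\to LF$ is a cover, $L$ preserves $\cH$, and $u$ is a $J$-equivalence exactly when $Lu$ is. So it suffices to construct the reflection on complete objects.

We first observe that for any $F\in\cH$ and $x,x'\in F(b)$, the equivalences from $f^*x$ to $f^*x'$ form a sheaf on $\B_{/b}$. Indeed, this presheaf is a limit, over the simplices of $E^1$, of the presheaves $f\mapsto F(d^f)_z$, where $d\in\D_n$ is the degeneracy of $b$ and $z\in\{x,x'\}^{n+1}$. These are sheaves by the Segal condition and (D2).

Now let $F\in\cH$ be complete, and let $Q'$ be the sheafification of $F_0$. The presheaves of paths in $F_0$ are presheaves of equivalences, and so are sheaves. As sheafification is left exact, $F_0\to Q'$ is a monomorphism, and it is covering. By Proposition~\ref{propn:extend}, $F$ extends to an object $L_JF\in\cH_{Q'}$. For $x,x'\in Q'(b)$, the map from paths to equivalences in $L_JF$ is a map of sheaves on $\B_{/b}$. It is an equivalence wherever $x$ and $x'$ both restrict into $F_0$, and hence everywhere. So $L_JF$ is a stack.

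If $G$ is a stack, then $\Map(L_JF,G)\to\Map(F,G)$ lies over the equivalence $\Map(Q',G_0)\simeq\Map(F_0,G_0)$. On fibres it is the restriction map
\[ \Map_{\cH_{Q'}}(L_JF,G|_{Q'})\to\Map_{\cH_{F_0}}(F,G|_{F_0}), \]
which is an equivalence by Proposition~\ref{propn:extend}. This proves the adjunction.

Let $u\colon F\to G$ be a map of complete objects. If $u$ is a $J$-equivalence, then $F_0$ is a covering subpresheaf of $G_0$, so both have sheafification $Q'$. Then $L_Ju$ is a morphism of $\cH_{Q'}$ whose restriction to $F_0$ is an equivalence, so it is an equivalence. Conversely, suppose $L_Ju$ is an equivalence. Then $u$ is fully faithful because the units are, and the inclusions $F_0\subseteq G_0\subseteq Q'$ show that it is locally surjective on objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Nerves lie in $\cH$, since $\M$ has restrictions. Let $W$ be the class of $J$-equivalences in $\A=\AlgCat(\M)$. By Proposition~\ref{propn:stack}, these are exactly the functors inverted by $\Lambda:=L_JN$, and hypothesis (i) of Lemma~\ref{lem:formal} holds. For hypothesis (ii), we show that $H(p)$ is a $W$-equivalence whenever $p\colon F\to G$ is fully faithful and locally surjective on objects.

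Such maps are stable under pullback, so we may assume $G=N\cC$. Then $F\in\cH$. The presheaf $G_0$ has a small set of generators, and each of them lifts to $F_0$ on a small covering family. So there is a small coproduct $Z$ of representables with a map $Z\to F_0$ such that $Z\to G_0$ is locally surjective.

Let $\A_{/F}$ be the $\infty$-category of maps $N\cC'\to F$. It is weakly contractible, because the empty categorical algebra is an initial object. By Proposition~\ref{propn:nerve} we can define an endofunctor $T$ of $\A_{/F}$ by
\[ NT\cC':=F|_{(N\cC')_0\amalg Z}. \]
There is a natural map $\cC'\to T\cC'$ over $F$, and each $T\cC'\to\cC$ lies in $W$. The composite
\[ H(F)\simeq\colim_{\A_{/F}}y(\cC')\to\colim_{\A_{/F}}y(T\cC')\to H(F) \]
is the identity. Hence $H(p)$ is a retract of the $W$-equivalence
\[ \colim_{\A_{/F}}y(T\cC')\to\colim_{\A_{/F}}y(\cC)\simeq y(\cC). \]

By Lemma~\ref{lem:formal}, $\A[W^{-1}]$ embeds fully faithfully in the $\M$-stacks. Each $\Lambda\cC$ is small. Conversely, if $F$ is a stack and $Z\to F_0$ witnesses its smallness, then $F|_Z$ is a nerve and $F|_Z\to F$ is a $J$-equivalence. So $F$ is in the essential image.
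\end{proof}

Finally, suppose $\B$ is an $\infty$-topos. Let $J$ be its canonical topology, in which a sieve covers if it contains a small family whose coproduct is an effective epimorphism. The representables are then sheaves, and the Yoneda embedding into sheaves preserves small limits, small coproducts and effective epimorphisms.

\begin{cor}\label{cor:topos}
Suppose that $\B$ is an $\infty$-topos, that $\M$ satisfies descent for the canonical topology, and that $b\mapsto\Map_{\M}(b,h)$ is representable on $\B$ for every edge $h$. Then the complete associative algebras are reflective in both $\AlgCat(\M)$ and $\Alg(\M)$. In each case the reflection is the localization at the fully faithful and locally essentially surjective functors.
\end{cor}
\begin{proof}
The nerve of a complete associative algebra is a stack. By Propositions~\ref{propn:stack} and~\ref{propn:nerve}, it therefore suffices to show that $F_0$ is representable for every small stack $F$.

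Choose a locally surjective map $\coprod_iy(b_i)\to F_0$, and let $N\cC$ be the restriction of $F$ along it. By completeness, $y(b_i)\times_{F_0}y(b_j)$ is the presheaf of equivalences in $N\cC$ from an element over $i$ to an element over $j$. By \eqref{eq:underlying} this is a limit, over the simplices of $E^1$, of presheaves $\Map_{\M}(-,\cC(z))$ with $z\in\{i,j\}^{n+1}$. Each of these is a finite limit of representables, so $y(b_i)\times_{F_0}y(b_j)$ is representable.

It follows that the effective epimorphism of sheaves $y(\coprod_ib_i)\to F_0$ has a representable \v{C}ech nerve. This is a groupoid object of $\B$, so it is the \v{C}ech nerve of an effective epimorphism $\coprod_ib_i\to c$ in $\B$. Hence $F_0\simeq y(c)$.
\end{proof}

\begin{ex}
Let $\M$ be the double $\infty$-category of spans in an $\infty$-topos $\B$. Restrictions are pullbacks, (D1) is descent in $\B$, and (D2) follows from the universality of colimits. The presheaf $\Map_{\M}(-,h)$ is represented by the apex of the span $h$. Associative algebras in $\M$ are the Segal objects of $\B$ \cite{Spans}. So in this case Corollary~\ref{cor:topos} recovers Lurie's completion theorem for Segal objects in an $\infty$-topos, just as Corollary~\ref{cor:strict} recovers the theorem of Gepner and Haugseng when $\M$ is a monoidal $\infty$-category.
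\end{ex}

\begin{thebibliography}{HHLN23}
\bibitem[Ark25]{Arkor} N.~Arkor, \emph{Exponentiable virtual double categories and presheaves for double categories}, arXiv:2508.11611.
\bibitem[BCSW83]{BCSW} R.~Betti, A.~Carboni, R.~Street and R.~Walters, \emph{Variation through enrichment}, J. Pure Appl. Algebra 29 (1983).
\bibitem[BP79]{BP} M.~Bunge and R.~Par\'e, \emph{Stacks and equivalence of indexed categories}, Cahiers Topologie G\'eom. Diff\'erentielle 20 (1979).
\bibitem[CP25]{CP} O.~Caramello and E.~Pivet, \emph{Sheaves on a bicategory}, arXiv:2507.20820.
\bibitem[CH20]{CH} H.~Chu and R.~Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. 361 (2020).
\bibitem[CS10]{CS} G.~Cruttwell and M.~Shulman, \emph{A unified framework for generalized multicategories}, Theory Appl. Categ. 24 (2010).
\bibitem[FL25]{FL} S.~Fujii and S.~Lack, \emph{The familial nature of enrichment over virtual double categories}, arXiv:2507.05529.
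\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), arXiv:1312.3178.
\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).
\bibitem[Hau21]{Spans} R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. 149 (2021).
\bibitem[HHLN23]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma 11 (2023).
\bibitem[Hei23]{Heine} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).
\bibitem[Hin20]{Hinich} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).
\bibitem[Lam21]{Lambert} M.~Lambert, \emph{Discrete double fibrations}, arXiv:2101.06734.
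\bibitem[Lei02]{Leinster} T.~Leinster, \emph{Generalized enrichment of categories}, J. Pure Appl. Algebra 168 (2002).
\bibitem[Lur09a]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem[Lur09b]{Goodwillie} J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.
\bibitem[Par11]{Pare} R.~Par\'e, \emph{Yoneda theory for double categories}, Theory Appl. Categ. 25 (2011).
\bibitem[Pro96]{Pronk} D.~Pronk, \emph{Etendues and stacks as bicategories of fractions}, Compositio Math. 102 (1996).
\bibitem[RZ25]{RZ} D.~Reutter and M.~Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.
\bibitem[Rez01]{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[Rob12]{Roberts} D.~M.~Roberts, \emph{Internal categories, anafunctors and localisations}, Theory Appl. Categ. 26 (2012).
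\bibitem[Shu13]{Shulman} M.~Shulman, \emph{Enriched indexed categories}, Theory Appl. Categ. 28 (2013).
\end{thebibliography}

\end{document}
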